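\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\rI}{\mathrm I}
\newcommand{\CF}{\mathbf 1}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\lsig}{{\overleftarrow\sigma}}
\newcommand{\rsig}{{\overrightarrow\sigma}}
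\newcommand{\lTh}{\overleftarrow\Theta}
\newcommand{\rTh}{\overrightarrow\Theta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A dimension count for the spherical module]{A dimension count for the theta correspondence of almost unramified representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's structure theorem for the spherical module in the Weil representation of a pair of even unitary groups attached to an unramified quadratic extension. The proof is a dimension count in the Schr\"odinger model. It works in every residue characteristic, which removes a hypothesis from the theorem. We also determine the theta liftings of almost unramified representations without that hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be an unramified quadratic extension of nonarchimedean local fields of characteristic different from $2$, and let $q$ be the order of the residue field of $F$. Let $V$ be a nondegenerate hermitian space over $E$ of dimension $2d$ and Witt index $s$. Its sign $\epsilon$ is $+1$ if $s=d$ and $-1$ if $s=d-1$. Choose an integral lattice $\Lambda\subseteq V$ of index $q^{1-\epsilon}$ in its dual $\Lambda^\vee$. Write $H_V$ for the unitary group of $V$, $L_V$ for the stabilizer of $\Lambda$, and $\cH_V=\C[L_V\backslash H_V/L_V]$ for the Hecke algebra.

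For $r\geq0$, let $G_r$ be the unitary group of the split skew-hermitian space $W_r=E^{2r}$. It contains the stabilizer $K_r$ of $O_E^{2r}$ and an Iwahori subgroup $I_r\subseteq K_r$. In \cite{Liu22}, Liu attaches to these data a character $\kappa_r^\epsilon$ of $\C[I_r\backslash K_r/I_r]$, a commutative Hecke algebra $\cH_{W_r}^\epsilon$, and an ideal $\cI_{W_r,V}$ of $\cH_{W_r}^\epsilon\otimes\cH_V$. The definitions are recalled in Section \ref{s:hecke}. The group $G_r\times H_V$ acts on $\cV=C_c^\infty(V^r)$ by the Weil representation, formed with an additive character of conductor $O_F$ and the trivial splitting character. The \emph{spherical module} is the $\cH_{W_r}^\epsilon\otimes\cH_V$-module
\[
\cS_{W_r,V}=\cV^{I_r\times L_V}[\kappa_r^\epsilon],
\]
where the brackets denote the eigenspace. Our main purpose is to prove the following.

\begin{theorem}\label{th:main}
For every $q$, every $r$ and both signs $\epsilon$:
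\begin{enumerate}
\item $\cI_{W_r,V}$ is the annihilator of $\cS_{W_r,V}$;
\item $\cS_{W_r,V}$ is a free module of rank one over $(\cH_{W_r}^\epsilon\otimes\cH_V)/\cI_{W_r,V}$, with basis $\CF_{\Lambda^r}$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Liu22}, where part (2) is proved for odd $q$. Here is the idea. Put $m=\min\{r,s\}$, and consider the elements of $\cS_{W_r,V}$ supported on $(\varpi^{-n}\Lambda)^r$, where $\varpi$ is a uniformizer. Fixing the first variable at one isotropic vector lowers $r$ and $s$ by one, and the kernel of this operation consists of functions with smaller support. By Pascal's rule, our space has dimension at most $\binom{n+m}{m}$. On the other hand, it contains the translates of $\CF_{\Lambda^r}$ by the $\binom{n+m}{m}$ monomials of degree at most $n$ in $m$ suitable Hecke operators. An integral of Rallis shows that these are linearly independent, so they form a basis. The same integral then gives the annihilator.

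Next, let $\pi^\sigma_{W_r,\epsilon}$ be the constituent containing $\kappa_r^\epsilon$ of the unramified principal series of $G_r$ with parameter $\sigma$, and let $\pi_V^\sigma$ be the $L_V$-spherical constituent of the one of $H_V$. The \emph{almost unramified} representations of \cite{Liu22} are the $\pi_{W_r,-}^{(\sigma,1/2)}$ with $\sigma\in\C^{r-1}$. For an irreducible representation $\pi$ of $G_r$, write $\pi\boxtimes\Theta(\pi,V)$ for the maximal $\pi$-isotypic quotient of $\cV$, and $\theta(\pi,V)$ for the maximal semisimple quotient of $\Theta(\pi,V)$.

\begin{theorem}\label{th:theta}
For every $q$ and every $\sigma\in\C^m$, we have $\theta(\pi_{W_r,\epsilon}^{\lsig},V)\simeq\pi_V^{\rsig}$, with $\lsig$ and $\rsig$ as in \eqref{eq:arrows}. In particular, if $\dim_EV=2r$ and $\epsilon=-1$, then
\[
\theta(\pi_{W_r,-}^{(\sigma,1/2)},V)\simeq\pi_V^\sigma\qquad\text{for all }\sigma\in\C^{r-1}.
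\]
\end{theorem}

For odd $q$, this is in \cite[Theorems~1.2 and~6.2]{Liu22}. As there, the theta dichotomy \cite{GG11} then shows that an almost unramified representation has zero lifting to the split space of dimension $2r$.

\begin{remark}
We compare with earlier work.
\begin{enumerate}
\item In \cite{Liu22}, the annihilator is found by extending Rallis' vanishing theorem on the null cone \cite{Ral82}. The generation statement comes from the lattice model theorems of Howe \cite[Theorem~10.2]{How79} and Waldspurger \cite[Corollaire~III.2]{Wal90}, and this is where $q$ has to be odd. Doubling zeta integrals and $L$-factors are used to follow $\CF_{\Lambda^r}$ at every Satake parameter. Chi \cite{Chi26} has recently applied Liu's method to ramified extensions, again for odd $q$. See \cite{Tak12} for the difficulties with lattice models when $q$ is even.

\item We use none of these results. Beyond the formulas of the Schr\"odinger model, our proof of Theorem \ref{th:main} needs only the diagonalization of hermitian lattices and the Satake and Bernstein isomorphisms, which already enter its statement. The doubling $L$-factors of \cite[Theorem~1.3]{Liu22} are neither used nor recomputed.

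\item The integral in Section \ref{s:proof} is that of Rallis \cite{Ral82}, adapted to this setting in \cite[Lemma~4.2]{Liu22}. The computation in Lemma \ref{le:eigen} follows \cite[Lemma~3.2]{Liu22}. Induction on the size of the support is also the principle behind the lattice model proofs, for which see \cite[Chapitre~5]{MVW87}. What we add is the count in Proposition \ref{pr:count}.

\item For Theorem \ref{th:theta} we prove two further generation statements (Proposition \ref{pr:generation}). The second is \cite[Assumption~3.3]{Liu22}, now established for all $q$, as expected in \cite[Remark~1.4(6)]{Liu22}. For $\epsilon=+1$ and odd $q$ both are due to Howe \cite{How79}, who returned to the subject in \cite{How90}. Our treatment of the case $\epsilon=+1$ is a classical argument of invariant theory based on Witt's theorem, and we claim no novelty for it.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{th:main} is complete at the end of Section \ref{s:proof}. Section \ref{s:theta} serves only for Theorem \ref{th:theta}.

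\subsubsection*{Notations and conventions}
\begin{itemize}
\item Algebraic groups are identified with their groups of $F$-points. Representations are smooth and complex. The characteristic function of a set $S$ is $\CF_S$.

\item We write $\bar a$ for the Galois conjugate and $a^*$ for the conjugate transpose. The form $(\;,\;)$ on $V$ is linear in the second variable, and the \emph{norm} of $x$ is $(x,x)$.

\item We fix a uniformizer $\varpi$ of $F$ and normalize the absolute value on $E$ by $|\varpi|=q^{-2}$. The additive character $\psi_F$ has conductor $O_F$, and $\psi_E=\psi_F\circ\Tr_{E/F}$. (Other conductors reduce to this one by rescaling the form on $V$.)

\item The trace $O_E\to O_F$ is surjective, and every nondegenerate hermitian $O_E$-lattice has an orthogonal basis whose norms are powers of $\varpi$ \cite[\S7]{Jac62}. Both facts hold for all $q$. In particular, \emph{an integral lattice of index $1$ or $q^2$ in its dual is determined up to isometry by its rank and this index}.

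\item $\cT_n$ is the algebra of Laurent polynomials in $T_1,\dots,T_n$ that are invariant under permutations and inversions of the variables. Thus $\cT_n=\C[y_1,\dots,y_n]$, where $y_i$ is the $i$-th elementary symmetric function of the $T_j+T_j^{-1}$. We put $y_0=1$. For $\sigma\in\C^n$ we put $q^{2\sigma}=(q^{2\sigma_1},\dots,q^{2\sigma_n})$.
\end{itemize}

\section{The two Hecke algebras}\label{s:hecke}

In this section, we recall the objects in Theorem \ref{th:main} and choose $m$ Hecke operators of small support.

We start with $V$. By the classification above, we may write
\begin{equation}\label{eq:lattice}
\Lambda=\Lambda_0\perp\bigoplus_{i=1}^s(O_Ev_i\oplus O_Ev_{-i}),\qquad (v_i,v_j)=\delta_{i,-j},
\end{equation}
where $\Lambda_0=0$ if $\epsilon=+1$, and $\Lambda_0$ has Gram matrix $\mathrm{diag}(1,\varpi)$ if $\epsilon=-1$. Put $V_0=\Lambda_0\otimes E$. Since norms from $E^\times$ have even valuation, we have
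\begin{equation}\label{eq:maximal}
\Lambda_0=\{x\in V_0\mid(x,x)\in O_F\},\qquad\Lambda=\{x\in\Lambda^\vee\mid(x,x)\in O_F\}.
\end{equation}
Let $Z_i$ be the span of $v_i,\dots,v_s$, so that $Z_i=0$ for $i>s$. Let $Q_V\subseteq H_V$ be the stabilizer of this flag. An element $b\in Q_V$ acts on $Z_i/Z_{i+1}$ by a scalar $b_i$. For $\sigma\in\C^s$, the normalized principal series $\rI_V^\sigma$ consists of the smooth functions on $H_V$ that transform on the left under $Q_V$ by
\[
\chi_V^\sigma(b)=\prod_{i=1}^s|b_i|^{\sigma_i+i-\epsilon/2}.
\]
As $H_V=Q_VL_V$, the space $(\rI_V^\sigma)^{L_V}$ is a line, which singles out the constituent $\pi_V^\sigma$. Give $L_V$ volume $1$. Then $f\in\cH_V$ acts on this line by the scalar
\begin{equation}\label{eq:satake}
\widehat f(q^{2\sigma})=\int_{Q_V}f(b)\chi_V^\sigma(b)\rd b,
\end{equation}
for a left Haar measure $\mathrm db$. Satake's theorem says that $f\mapsto\widehat f$ is an isomorphism $\cH_V\simeq\cT_s$ \cite[Theorem~4.1]{Car79}.

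Now we turn to $W_r$, a space of row vectors with the form $\left(\begin{smallmatrix}&1_r\\-1_r&\end{smallmatrix}\right)$. For $a\in\GL_r(E)$ and a hermitian $r\times r$ matrix $b$, put
\[
\bm(a)=\begin{pmatrix}a&\\&(a^*)^{-1}\end{pmatrix},\qquad\bn(b)=\begin{pmatrix}1_r&b\\&1_r\end{pmatrix}.
\]
Let $w_i\in K_r$ act by $\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right)$ on the coordinates $i,r+i$ and trivially on the others. The elements $\bm(a)\bn(b)$ with $a$ \emph{lower} triangular form a Borel subgroup $P_r$, and $I_r$ is the group of elements of $K_r$ congruent modulo $\varpi$ to an element of $P_r\cap K_r$. The simple reflections are $w_1$ and the $\tau_i=\bm((i,i+1))$ for $1\leq i<r$. Give $I_r$ volume $1$. The character $\kappa_r^\epsilon$ is defined by
\[
\kappa_r^\epsilon(\CF_{I_r\tau_iI_r})=q^2,\qquad\kappa_r^+(\CF_{I_rw_1I_r})=q,\qquad\kappa_r^-(\CF_{I_rw_1I_r})=-1.
\]
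Let $e$ be the corresponding central idempotent of the semisimple algebra $\C[I_r\backslash K_r/I_r]$. For any representation $\Pi$ of $G_r$ we have $e\Pi=\Pi^{I_r}[\kappa_r^\epsilon]$, and this is $\Pi^{K_r}$ when $\epsilon=+1$. By definition, $\cH_{W_r}^\epsilon=e\mathcal Z$, where $\mathcal Z$ is the center of $\C[I_r\backslash G_r/I_r]$.

For $\sigma\in\C^r$, the principal series $\rI_{W_r}^\sigma$ is defined in the same way from the character
\[
\chi_r^\sigma(\bm(a)\bn(b))=\prod_{i=1}^r|a_{ii}|^{\sigma_i+i-1/2}
\]
of $P_r$. Its $I_r$-invariants form the regular module of $\C[I_r\backslash K_r/I_r]$. Hence $e\rI_{W_r}^\sigma$ is a line, which singles out the constituent $\pi_{W_r,\epsilon}^\sigma$. Bernstein's theorem gives an isomorphism $z\mapsto\widehat z$ from $\mathcal Z$ to $\cT_r$ such that $z$ acts on $(\rI_{W_r}^\sigma)^{I_r}$ by $\widehat z(q^{2\sigma})$; see \cite{Lus89,Ros15}. So we get an isomorphism $f\mapsto\widehat f$ from $\cH_{W_r}^\epsilon$ to $\cT_r$ such that $f$ acts on $e\rI_{W_r}^\sigma$ by $\widehat f(q^{2\sigma})$.

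\begin{definition}[{\cite[Definition~2.8]{Liu22}}]
For $\sigma\in\C^m$, where $m=\min\{r,s\}$, put
\begin{equation}\label{eq:arrows}
\begin{aligned}
\lsig&=\bigl(-\sigma,\,-\tfrac\epsilon2,\,-\tfrac\epsilon2-1,\dots,-\tfrac\epsilon2-(r-m-1)\bigr)\in\C^r,\\
\rsig&=\bigl(\tfrac\epsilon2-1,\,\tfrac\epsilon2-2,\dots,\tfrac\epsilon2-(s-m),\,\sigma\bigr)\in\C^s.
\end{aligned}
\end{equation}
Define $\lTh\colon\cH_{W_r}^\epsilon\to\cT_m$ and $\rTh\colon\cH_V\to\cT_m$ by
\[
\lTh(f)(q^{2\sigma})=\widehat f(q^{2\lsig}),\qquad\rTh(f)(q^{2\sigma})=\widehat f(q^{2\rsig}).
\]
Then $\cI_{W_r,V}$ is the kernel of the product homomorphism $\vartheta\colon\cH_{W_r}^\epsilon\otimes\cH_V\to\cT_m$.
\end{definition}

\begin{lemma}\label{le:operators}
The maps $\lTh$ and $\rTh$ are surjective. There are $f_1,\dots,f_m\in\cH_V$, supported on $\Omega=\{h\in H_V\mid h\Lambda\subseteq\varpi^{-1}\Lambda\}$, such that $\rTh(f_i)=y_i$.
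\end{lemma}

\begin{proof}
Consider a map $\cT_n\to\cT_m$ that gives constant values to $n-m$ variables. For $i\leq m$, it sends $y_i$ to $y_i$ plus a linear combination of $y_0,\dots,y_{i-1}$. So the image of the span of $y_0,\dots,y_n$ contains $y_0,\dots,y_m$, and the surjectivity follows.

For $0\leq i\leq s$, let $h_i\in\Omega$ multiply $v_1,\dots,v_i$ by $\varpi^{-1}$, multiply $v_{-1},\dots,v_{-i}$ by $\varpi$, and fix their orthogonal complement. As $[\Lambda+h_i\Lambda:\Lambda]=q^{2i}$, the double cosets $L_Vh_iL_V$ are distinct. So the space of $f\in\cH_V$ supported on $\Omega$ has dimension at least $s+1$. If $b\in Q_V\cap\Omega$, then $b_i$ and $\bar b_i^{-1}$ are eigenvalues of $b$, and $\varpi b$ maps $\Lambda$ into itself. Hence $b_i$ has valuation $-1$, $0$ or $1$. By \eqref{eq:satake}, for $f$ supported on $\Omega$ only these exponents occur in $\widehat f$, so $\widehat f$ is in the span of $y_0,\dots,y_s$. Comparing dimensions, the $\widehat f$ fill this span. Now apply the first paragraph.
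\end{proof}

\section{An upper bound for the spherical module}\label{s:bound}

In this section, we bound the dimension of the space of spherical functions with given support.

Regard $x=(x_1,\dots,x_r)\in V^r$ as a row, and let $T(x)=((x_i,x_j))_{i,j}$ be its Gram matrix. The Weil representation $\omega$ on $\cV=C_c^\infty(V^r)$ is given by
\begin{gather*}
\omega(\bm(a))\phi(x)=|\det a|^d\phi(xa),\qquad\omega(\bn(b))\phi(x)=\psi_F(\tr bT(x))\phi(x),\\
\omega(w_j)\phi=\epsilon q^{s-d}\,\mathsf F_j\phi,\qquad\omega(h)\phi(x)=\phi(h^{-1}x)\quad(h\in H_V);
\end{gather*}
see \cite{Kud94}. Here
\[
\mathsf F_j\phi(x)=\int_V\phi(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_r)\psi_E((x_j,y))\rd y,
\]
where $\mathrm dy$ gives $\Lambda$ volume $1$, so that $q^{s-d}\mathrm dy$ is self-dual. We put $\phi_0=\CF_{\Lambda^r}$.

\begin{definition}
Let $\cF(V,r)$ be the space of $\phi\in C_c^\infty(V^r)$ such that:
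\begin{itemize}
\item[(a)] $\phi(xa)=\phi(x)$ for $a\in\GL_r(O_E)$, and $\phi(x)=0$ unless $T(x)$ has entries in $O_E$;
\item[(b)] $\phi(x)=\CF_{O_F}((x_j,x_j))\cdot\mathsf F_j\phi(x)$ for all $x$ and all $j$.
\end{itemize}
For $n\geq0$, let $\cF_n(V,r)$ be the subspace of $L_V$-invariant elements supported on $(\varpi^{-n}\Lambda)^r$.
\end{definition}

The sign does not appear in these conditions, so the two cases can be treated together.

\begin{lemma}\label{le:eigen}
We have $e\cV\subseteq\cF(V,r)$ and $\phi_0\in\cS_{W_r,V}$.
\end{lemma}

\begin{proof}
Let $\phi$ be $I_r$-invariant. It is fixed by $\bn(b)$ for integral $b$, so $T$ is integral on its support. Since $I_r\tau_iI_r$ has volume $q^2$, the equation $\CF_{I_r\tau_iI_r}\phi=q^2\phi$ says that $\phi$ equals its average over the group $I_r\sqcup I_r\tau_iI_r$, that is, $\tau_i$ fixes $\phi$. These equations together are therefore equivalent to invariance under $\bm(\GL_r(O_E))$. Next, $I_rw_1I_r/I_r$ is represented by the elements $\bn(\mathrm{diag}(t,0,\dots,0))w_1$ for $t\in O_F/\varpi O_F$. Summing over $t$ gives
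\[
(\CF_{I_rw_1I_r}\phi)(x)=\epsilon q^{1+s-d}\cdot\CF_{O_F}((x_1,x_1))\cdot\mathsf F_1\phi(x).
\]
For both signs, $\epsilon q^{1+s-d}=\kappa_r^\epsilon(\CF_{I_rw_1I_r})$. Thus an $I_r$-invariant function is in $e\cV$ exactly when it satisfies (a), and (b) for $j=1$. Permuting the variables gives (b) for all $j$.

The function $\phi_0$ is $L_V$-invariant and satisfies (a). It satisfies (b) by \eqref{eq:maximal}, since the Fourier transform of $\CF_\Lambda$ is $\CF_{\Lambda^\vee}$. It remains to see that $I_r$ fixes it. Put $w=w_1\cdots w_r$. Then $I_r$ lies in the group generated by $\bm(\GL_r(O_E))$ and the elements $\bn(b)$ and $w^{-1}\bn(\varpi b)w$ with $b$ integral. The first two kinds of elements fix $\phi_0$ by (a). So does the third, because $\omega(w)\phi_0$ is supported on $(\Lambda^\vee)^r$, where $\varpi T$ is integral.
\end{proof}

\begin{lemma}\label{le:translation}
If $\phi\in\cF(V,r)$ is supported on $(\varpi^{-n}\Lambda)^r$ with $n\geq0$, then it is invariant under translation by $(\varpi^n\Lambda)^r$. In particular, $\cF(V,r)=\C\phi_0$ when $s=0$.
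\end{lemma}

\begin{proof}
Add $u\in\varpi^n\Lambda$ to $x_j$. If $x_j\notin\varpi^{-n}\Lambda$, then $\phi$ vanishes at both points. Otherwise, the norm of $x_j$ is unchanged modulo $O_F$. The value of $\mathsf F_j\phi$ is unchanged as well, since $\psi_E((u,y))=1$ for $y\in\varpi^{-n}\Lambda$. So (b) gives the invariance. When $s=0$, condition (a) and \eqref{eq:maximal} allow us to take $n=0$.
\end{proof}

\begin{proposition}\label{pr:count}
We have $\dim\cF_n(V,r)\leq\binom{n+m}{m}$.
\end{proposition}

\begin{proof}
We use induction on $n+m$. If $n=0$ or $m=0$, the space is $\C\phi_0$ by Lemma \ref{le:translation} (trivially so if $r=0$). Assume $n,m\geq1$. Let $V'$ be the orthogonal complement of $v_s$ and $v_{-s}$, with the lattice $\Lambda'=\Lambda\cap V'$. Its Witt index is $s-1$. For $\phi\in\cF_n(V,r)$, define a function on $(V')^{r-1}$ by
\[
R\phi(x'_2,\dots,x'_r)=\phi(\varpi^{-n}v_s,x'_2,\dots,x'_r).
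\]
By Pascal's rule, it suffices to show that $R\phi\in\cF_n(V',r-1)$ and that $\ker R\subseteq\cF_{n-1}(V,r)$.

We first claim that if $x_j=\alpha_jv_s+x'_j+\beta_jv_{-s}$ with $x'_j\in V'$, then
\begin{equation}\label{eq:slice}
\phi(\varpi^{-n}v_s,x_2,\dots,x_r)=R\phi(x'_2,\dots,x'_r)\prod_{j=2}^r\CF_{\varpi^{-n}O_E}(\alpha_j)\,\CF_{\varpi^nO_E}(\beta_j).
\end{equation}
Indeed, if the left side is nonzero, then $\alpha_j\in\varpi^{-n}O_E$ by the support condition, and $\beta_j\in\varpi^nO_E$ by the integrality of $(\varpi^{-n}v_s,x_j)$. For such $\alpha_j$ and $\beta_j$, we can remove $\alpha_jv_s$ by a column operation in $\GL_r(O_E)$, and $\beta_jv_{-s}$ by Lemma \ref{le:translation}. This proves the claim.

The function $R\phi$ inherits (a), the support condition, and invariance under $L_{V'}\subseteq L_V$. Now write (b) for $\phi$ at $(\varpi^{-n}v_s,x'_2,\dots,x'_r)$ with $j\geq2$, and insert \eqref{eq:slice} in the integral. The coordinates along $v_s$ and $v_{-s}$ contribute the factor $q^{2n}q^{-2n}=1$, and what remains is (b) for $R\phi$. Thus $R\phi\in\cF_n(V',r-1)$.

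Finally, suppose that $R\phi=0$ but $\phi\notin\cF_{n-1}(V,r)$. After permuting the variables, there is $x$ with $\phi(x)\neq0$ and $x_1=\varpi^{-n}u$, where $u\in\Lambda\setminus\varpi\Lambda$. By (a), we have $(u,u)\in\varpi^{2n}O_F$. The coordinate of $u$ along some $v_{\pm i}$ is a unit. For otherwise the $\Lambda_0$-component of $u$ would have norm in $\varpi^2O_F$, and \eqref{eq:maximal} would give $u\in\varpi\Lambda$. Hence there is an isotropic $u'\in\Lambda$ with $(u,u')=1$. Choose $c\in\varpi^{2n}O_E$ with $c+\bar c=-(u,u)$. Then $u+cu'$ and $u'$ form a hyperbolic pair in $\Lambda$. Its orthogonal complement in $\Lambda$ has the same rank as $\Lambda'$ and the same index in its dual, so is isometric to $\Lambda'$. Therefore $h(u+cu')=v_s$ for some $h\in L_V$. As $\varpi^{-n}cu'\in\varpi^n\Lambda$, Lemma \ref{le:translation} and \eqref{eq:slice} give
\[
\phi(x)=\phi(\varpi^{-n}(u+cu'),x_2,\dots,x_r)=\phi(\varpi^{-n}v_s,hx_2,\dots,hx_r)=0,
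\]
a contradiction.
\end{proof}

\section{Structure of the spherical module}\label{s:proof}

In this section, we obtain the matching lower bound and prove Theorem \ref{th:main}.

\begin{lemma}\label{le:rallis}
If $f\in\cH_{W_r}^\epsilon\otimes\cH_V$ and $f\phi_0=0$, then $\vartheta(f)=0$.
\end{lemma}

\begin{proof}
Put $k=s-m$ and $X=\prod_{j=1}^rZ_{k+j}\subseteq V^r$. The $j$-th factor has dimension $m+1-j$ for $j\leq m$, and is zero for $j>m$. For $x\in X$ and $j\leq m$, let $t_j(x)$ be the coefficient of $v_{k+j}$ in $x_j$. Take $\sigma\in\mathbb R^m$ such that all $z_j=\sigma_j+k-\epsilon/2$ are positive. For $\phi\in\cV$, put
\[
\ell_\sigma(\phi)=\int_X\phi(x)\prod_{j=1}^m|t_j(x)|^{z_j}\rd x,
\]
where $\mathrm dx$ is an additive Haar measure. The integrand is continuous with compact support, and $\ell_\sigma(\phi_0)>0$.

Since $T$ vanishes on $X$, the functional $\ell_\sigma$ is invariant under all $\bn(b)$. For lower triangular $a$, the map $x\mapsto xa$ preserves $X$, multiplies $t_j$ by $a_{jj}$, and has modulus $\prod_{j\leq m}|a_{jj}|^{m+1-j}$. For $b\in Q_V$, the map $x\mapsto bx$ preserves $X$, multiplies $t_j$ by $b_{k+j}$, and has modulus $\prod_{j\leq m}|b_{k+j}|^j$. Changing variables and using $d=s+(1-\epsilon)/2$, we find
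\begin{align*}
\ell_\sigma\circ\omega(\bm(a))&=|\det a|^d\prod_{j=1}^m|a_{jj}|^{-z_j-(m+1-j)}\cdot\ell_\sigma=\chi_r^{\lsig}(\bm(a))\,\ell_\sigma,\\
\ell_\sigma\circ\omega(b)&=\prod_{j=1}^m|b_{k+j}|^{z_j+j}\cdot\ell_\sigma=\chi_V^{\rsig}(b)\,\ell_\sigma.
\end{align*}
So sending $\phi$ to the function $(g,h)\mapsto\ell_\sigma(\omega(g,h)\phi)$ intertwines $\cV$ with $\rI_{W_r}^{\lsig}\boxtimes\rI_V^{\rsig}$. The image of $\phi_0$ lies in the line $e\rI_{W_r}^{\lsig}\otimes(\rI_V^{\rsig})^{L_V}$, on which $f$ acts by $\vartheta(f)(q^{2\sigma})$. Evaluating at the identity, we get
\[
0=\ell_\sigma(f\phi_0)=\vartheta(f)(q^{2\sigma})\,\ell_\sigma(\phi_0).
\]
The points $q^{2\sigma}$ in question are Zariski dense, so $\vartheta(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f_1,\dots,f_m$ as in Lemma \ref{le:operators}, and let $\cA\subseteq\cH_V$ be the subalgebra that they generate. Since $\vartheta(f_i)=y_i$, it is a polynomial ring in the $f_i$, and $\vartheta$ maps it isomorphically onto $\cT_m$. By Lemma \ref{le:rallis}, the map
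\begin{equation}\label{eq:orbit}
\cA\to\cS_{W_r,V},\qquad f\mapsto f\phi_0
\end{equation}
is injective.

Let $\cS_n$ be the space of elements of $\cS_{W_r,V}$ supported on $(\varpi^{-n}\Lambda)^r$. By Lemma \ref{le:eigen} and Proposition \ref{pr:count}, we have $\dim\cS_n\leq\binom{n+m}{m}$. Each $f_i$ is supported on $\Omega$, so it maps $\cS_n$ into $\cS_{n+1}$. Thus \eqref{eq:orbit} maps the polynomials of degree at most $n$ into $\cS_n$. These form a space of dimension $\binom{n+m}{m}$, so they map onto $\cS_n$. Hence \eqref{eq:orbit} is bijective.

Now let $f\in\cH_{W_r}^\epsilon\otimes\cH_V$, and write $f\phi_0=f'\phi_0$ with $f'\in\cA$. By Lemma \ref{le:rallis}, $\vartheta(f)=\vartheta(f')$. Therefore
\[
\vartheta(f)=0\iff f'=0\iff f\phi_0=0.
\]
So $\phi_0$ generates $\cS_{W_r,V}$ and has annihilator $\cI_{W_r,V}$. As the algebra is commutative, both parts of the theorem follow.
\end{proof}

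\section{Application to theta liftings}\label{s:theta}

In this section, we prove Theorem \ref{th:theta}. For this we need to describe $\cV^{L_V}$ and $e\cV$ separately. We begin with a form of Witt's theorem.

\begin{lemma}\label{le:witt}
Let $x,y\in V^r$ with $T(x)=T(y)$. Suppose that for every column $a\in E^r$ we have
\[
xa\in\Lambda\iff ya\in\Lambda,\qquad xa\in\Lambda^\vee\iff ya\in\Lambda^\vee.
\]
Then $y\in L_Vx$.
\end{lemma}

\begin{proof}
We first prove a standard fact: \emph{an isometry $\gamma\colon N\to N'$ between two direct summands of a self-dual hermitian lattice $M$ extends to an isometry of $M$.} If $N$ contains a vector $u$ of unit norm, then $u^\perp$ and $(\gamma u)^\perp$ are self-dual of the same rank, hence isometric, and we conclude by induction on the rank of $M$. Otherwise, polarization shows that the Gram matrix $T$ of a basis $\mathbf u=(u_i)$ of $N$ is divisible by $\varpi$. Choose a tuple $\mathbf u'$ in $M$ with $(u_i,u'_j)=\delta_{ij}$, and let $B$ be its Gram matrix. Take $t\in O_E$ of trace $1$. The contraction $C\mapsto-t(B+C^*TC)$ on integral matrices has a fixed point $C$, and then $B+C+C^*+C^*TC=0$. So $\mathbf u$ and $(\mathbf u'+\mathbf uC)(1+TC)^{-1}$ together have the unimodular Gram matrix $\left(\begin{smallmatrix}T&1\\1&0\end{smallmatrix}\right)$. Doing the same for $\gamma\mathbf u$, we extend $\gamma$ to an isometry between self-dual sublattices. Their orthogonal complements are isometric, and the fact follows.

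In the lemma, the hypothesis shows that $xa=0$ if and only if $ya=0$. So $xa\mapsto ya$ is an isometry $\gamma\colon U\to U'$ between the spans of $x$ and $y$, which matches their intersections with $\Lambda$ and with $\Lambda^\vee$. If $\epsilon=+1$, we apply the fact to $U\cap\Lambda$.

If $\epsilon=-1$, write $\Lambda=\Lambda_1\perp O_Eu_0$, with $\Lambda_1$ self-dual and $u_0$ of norm $\varpi$. For $z\in\Lambda^\vee$, let $\lambda(z)$ be the class of $(u_0,z)$ modulo $\varpi$. The kernel of $\lambda$ is $\Lambda$, and $\lambda(z)\overline{\lambda(z)}$ is the class of $\varpi(z,z)$. Hence $\lambda\circ\gamma=\zeta\lambda$ on $U\cap\Lambda^\vee$, for a root of unity $\zeta\in O_E$ with $\zeta\bar\zeta=1$. Now adjoin to $V$ an orthogonal vector $u$ of norm $-\varpi$. The lattice
\[
M=\{z+\varpi^{-1}\beta u\mid z\in\Lambda^\vee,\ \beta\in O_E,\ \lambda(z)=\beta\bmod\varpi\}
\]
is the orthogonal sum of $\Lambda_1$ and the span of $u_0$ and $\varpi^{-1}(u_0+u)$, so it is self-dual. Extend $\gamma$ by $\gamma u=\zeta u$. It then maps $(U\oplus Eu)\cap M$ onto $(U'\oplus Eu)\cap M$, so it extends to an isometry of $M$. This isometry preserves $u^\perp=V$, hence also $M\cap V=\Lambda$.
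\end{proof}

\begin{proposition}\label{pr:generation}
For every $q$, the function $\phi_0$ generates
\begin{enumerate}
\item $\cV^{L_V}$ as a representation of $G_r$;
\item $e\cV$ as a representation of $H_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take a hermitian matrix $b$ and lattices $A,B\subseteq E^r$. Put
\[
\phi_{b,A,B}(x)=\begin{cases}\psi_F(\tr bT(x))&\text{if }xA\subseteq\Lambda\text{ and }xB\subseteq\Lambda^\vee,\\0&\text{otherwise.}\end{cases}
\]
Since $\varpi\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$, this function does not change if we replace $(A,B)$ by $(A+\varpi B,A+B)$. So we may assume that $B$ has a basis $a_1,\dots,a_r$ such that $\varpi a_1,\dots,\varpi a_i,a_{i+1},\dots,a_r$ is a basis of $A$. If $a$ is the matrix with columns $a_j$, then $\phi_{b,A,B}$ is a multiple of $\omega(\bn(b)\bm(a)w_1\cdots w_i)\phi_0$. When $\Lambda$ is self-dual, the $w_j$ fix $\phi_0$ and can be omitted.

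It remains to show that these functions span $\cV^{L_V}$. Their span is closed under multiplication, because $\phi_{b,A,B}\phi_{b',A',B'}=\phi_{b+b',A+A',B+B'}$, and they have no common zero. They also separate $L_V$-orbits. Indeed, suppose that they all agree at $x$ and $y$. Taking $A$ and $B$ small gives $T(x)=T(y)$. Enlarging $A$ or $B$ by one vector then gives the other hypotheses of Lemma \ref{le:witt}.

We conclude by the Stone--Weierstrass argument. Let $\cB$ be the family of compact open sets whose characteristic functions lie in the span. It is stable under finite unions, intersections and differences. By polynomial interpolation, it contains the fibers of each $\phi_{b,A,B}$ over nonzero values. Hence every $x$ lies in a member of $\cB$, and this member can be chosen to avoid any given point outside $L_Vx$. Let $C$ be an $L_V$-stable compact open set. By compactness, each $x\in C$ lies in a finite intersection of members of $\cB$ contained in $C$. Finitely many such intersections cover $C$, so $C\in\cB$. This proves (1).

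For (2), suppose first that $\epsilon=+1$, so that $e\cV=\cV^{K_r}$. We exchange the roles of the two groups. Let $\alpha$ and $\beta$ be the $s\times r$ matrices of coordinates of $x\in V^r$ along the $v_i$ and the $v_{-i}$, respectively. The transform
\[
\widetilde\phi(\alpha,\eta)=\int\phi(\alpha,\beta)\psi_E(\tr\eta^*\beta)\rd\beta
\]
identifies $\cV$ with $C_c^\infty(W_r^s)$, the rows of $\xi=(\alpha,\eta)$ being vectors of $W_r$. It sends $\phi_0$ to the characteristic function of the integral matrices. Substituting in the formulas for $\bm(a)$, $\bn(b)$ and $w_j$ shows that $g\in G_r$ acts by $\widetilde\phi(\xi)\mapsto\widetilde\phi(\xi g)$. The elements of $H_V$ whose inverses send $(\alpha,\beta)$ to $(a\alpha,(a^*)^{-1}\beta)$ and to $(\alpha,\beta-c\alpha)$, where $a\in\GL_s(E)$ and $c^*=-c$, send $\widetilde\phi(\xi)$ to
\[
|\det a|^r\,\widetilde\phi(a\xi)\qquad\text{and}\qquad\psi_F\bigl(\tr c(\alpha\eta^*-\eta\alpha^*)\bigr)\,\widetilde\phi(\xi),
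\]
respectively. Here $\alpha\eta^*-\eta\alpha^*$ is the Gram matrix of the rows of $\xi$. Multiplying the form on $W_r$ by a unit of trace zero makes it hermitian, with $O_E^{2r}$ self-dual. So the proof of (1) applies, and $\cV^{K_r}$ is spanned by the $H_V$-translates of $\phi_0$. These are the functions $\CF_{M^r}$ with $M$ self-dual.

Now suppose that $\epsilon=-1$. We reduce to the previous case by adding a copy of the anisotropic plane $V_0$. The space $V^\sharp=V\perp V_0$ has sign $+1$, and as a representation of $G_r$ its Weil representation is the tensor product of those for $V$ and $V_0$. Put $\phi_1=\CF_{\Lambda_0^r}$, and put $c(k)=(\omega(k)\phi_1)(0)$ for $k\in K_r$. The function $c$ is right invariant under $I_r$ and left invariant under $P_r\cap K_r$. As the kernel of reduction modulo $\varpi$ is normal in $K_r$, it is bi-invariant under $I_r$. For $f\in\C[I_r\backslash K_r/I_r]$, Lemma \ref{le:eigen} gives $f\phi_1=\kappa_r^-(f)\phi_1$, and evaluation at $0$ gives
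\[
\kappa_r^-(f)=\int_{K_r}f(k)c(k)\rd k.
\]
Since $\kappa_r^-$ is real on characteristic functions, $c$ is real. As $c(1)=1$, we get $\kappa_r^-(c)>0$.

Given $\phi\in e\cV$, the function $\Phi=\int_{K_r}\omega(k)(\phi\otimes\phi_1)\rd k$ on $(V^\sharp)^r$ is $K_r$-invariant. Its restriction to $V^r$ is
\[
\int_{K_r}c(k)\,\omega(k)\phi\rd k=\kappa_r^-(c)\,\phi.
\]
By the previous case, $\phi=e\phi$ is therefore a linear combination of functions $e\CF_{N^r}$, where $N=M\cap V$ and $M\subseteq V^\sharp$ is self-dual. Such an $N$ is a direct summand of $M$ of corank $2$, so the form on $N/\varpi N$ has a radical of dimension at most $2$. Hence $N=N_1\perp N_2$, where $N_1$ is self-dual of rank $2s$ and $N_2$ spans a plane $V_2$ of sign $-1$. Let $\Lambda_2$ be the lattice of vectors of integral norm in $V_2$. By Lemma \ref{le:eigen}, $K_r$ fixes $\CF_{N_1^r}$. By Lemmas \ref{le:eigen} and \ref{le:translation} for $V_2$, we then have
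\[
e\CF_{N^r}=\CF_{N_1^r}\otimes e\CF_{N_2^r}\in\C\cdot\CF_{(N_1\perp\Lambda_2)^r}.
\]
The lattice $N_1\perp\Lambda_2$ is isometric to $\Lambda$, so this is a multiple of an $H_V$-translate of $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:theta}]
We use three standard facts \cite[\S\S III--IV]{Car79}. An irreducible representation with nonzero Iwahori invariants is a constituent of an unramified principal series. Weyl conjugate parameters give principal series with the same constituents. An irreducible $L_V$-spherical representation is determined by its character of $\cH_V$. By the first two, an irreducible representation $\pi'$ of $G_r$ is isomorphic to $\pi=\pi_{W_r,\epsilon}^{\lsig}$ as soon as $e\pi'\neq0$ and $\cH_{W_r}^\epsilon$ acts on $e\pi'$ by evaluation at $q^{2\lsig}$.

Let $\mathfrak m\subseteq\cH_V$ be the kernel of $f\mapsto\rTh(f)(q^{2\sigma})$, and put $\Pi=\cV^{L_V}/\mathfrak m\cV^{L_V}$. By Theorem \ref{th:main} and the surjectivity of $\rTh$, the space $e\Pi=\cS_{W_r,V}/\mathfrak m\cS_{W_r,V}$ is a line. It is spanned by the image of $\phi_0$, and $\cH_{W_r}^\epsilon$ acts on it by evaluation at $q^{2\lsig}$. By Proposition \ref{pr:generation}(1), this line generates $\Pi$. So $\Pi$ has an irreducible quotient, the line survives in it, and this quotient must be $\pi$. Composing with the projection $\cV\to\cV^{L_V}$, we see that $\Theta(\pi,V)\neq0$.

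Since $e\pi$ is a line, applying $e$ to $\cV\to\pi\boxtimes\Theta(\pi,V)$ gives a surjection $e\cV\to\Theta(\pi,V)$. By Proposition \ref{pr:generation}(2), the image $\xi$ of $\phi_0$ generates $\Theta(\pi,V)$. Given $f\in\cH_V$, choose $f'\in\cH_{W_r}^\epsilon$ with $\lTh(f')=\rTh(f)$. Then $f\phi_0=f'\phi_0$ by Theorem \ref{th:main}, and so $f\xi=\widehat f(q^{2\rsig})\xi$. It follows that $\Theta(\pi,V)^{L_V}=\cH_V\xi=\C\xi$. A proper subrepresentation thus has no nonzero $L_V$-invariants, and the sum of all proper subrepresentations is again proper. The quotient by this sum is $\theta(\pi,V)$. It is irreducible and spherical with the Hecke character of $\pi_V^{\rsig}$, so it is isomorphic to $\pi_V^{\rsig}$.

Finally, if $\dim_EV=2r$ and $\epsilon=-1$, then $m=s=r-1$ and $\rsig=\sigma$, while $\lsig=(-\sigma,\frac12)$ is Weyl conjugate to $(\sigma,\frac12)$.
\end{proof}

\end{document}
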